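\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\fin}{\hfill$\square$\medskip}

\title{Exponential-algebraic closedness for the Carlitz module\\ in low dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent\textbf{Abstract.} We study the analogue, for the Carlitz exponential, of Zilber's exponential-algebraic closedness conjecture. We prove it in dimension at most two, and in dimension three for products of an affine subspace with a variety. Both results come from existence theorems valid in every dimension. The general case remains open.
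\end{small}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We begin with the complex exponential. Zilber \cite{Zi2} conjectured that an irreducible subvariety of $\CC^n\times(\CC^\times)^n$ meets the graph of the exponential as soon as it is \emph{free} and \emph{rotund}. Bays and Kirby \cite{BK} showed that this would imply the quasiminimality of the complex exponential field. The conjecture is known when the projection to $\CC^n$ is dominant (Brownawell and Masser \cite{BM}) and when its image is a curve (Mantova and Masser \cite{MM}). It is also known for products of a linear space with a subvariety of the torus (Gallinaro \cite{Ga}, after Zilber \cite{Zi1}). See \cite{AG} for a survey.

The same question makes sense in positive characteristic. Let $q=p^s$ with $p$ prime, and put $A=\FF_q[\theta]$, $K=\FF_q(\theta)$, $K_\infty=\FF_q((1/\theta))$. Let $\Ci$ be the completion of an algebraic closure of $K_\infty$, with $|\theta|=q$, and let $\mathcal O$ be its valuation ring. The \emph{Carlitz exponential} is
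$$e(z)=\sum_{k\geq0}\frac{z^{q^k}}{D_k},\qquad D_k=\prod_{0\leq i<k}(\theta^{q^k}-\theta^{q^i}),\qquad |D_k|=q^{kq^k}.$$
It is entire, $\FF_q$-linear and surjective, and its kernel is $\Lambda=\widetilde\pi A$ for some $\widetilde\pi\neq0$. For every $a\in A$ there is an additive polynomial $\phi_a$ with $e(az)=\phi_a(e(z))$; see \cite[Chapter 3]{Go}. We apply $e$ to vectors coordinatewise. For $a\in A^n$ we write $a\cdot z=\sum_ia_iz_i$ and $\phi_a(w)=\sum_i\phi_{a_i}(w_i)$.

All varieties are defined over $\Ci$. We use coordinates $(z,w)$ on $\Aff^n\times\Aff^n$, and we denote by $\Gamma$ the graph $w=e(z)$. Let $V\subset\Aff^n\times\Aff^n$ be closed and irreducible of dimension $n$, and let $X$ and $W$ be the Zariski closures of its two projections. We say that $X$ is \emph{free} if $a\cdot z$ is non-constant on $X$ for all $a\in A^n\setminus\{0\}$. We say that $W$ is \emph{free} if $\phi_a(w)$ is non-constant on $W$ for all such $a$, and that $V$ is \emph{free} if both $X$ and $W$ are. A matrix $M$ over $A$ acts linearly on $z$ and through $\phi$ on $w$. We say that $V$ is \emph{rotund} if $\dim MV\geq\operatorname{rank}M$ for every $M$.

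\medskip

\noindent\textbf{Problem.} \emph{Does every free and rotund $V$ meet $\Gamma$?}

\medskip

Recent work treats the complementary question of intersections with $\Gamma$ that are larger than expected; see Binyamini, Novikov and Saettone \cite{BNS} and Kowalski \cite[Section 6.2]{Ko}. We know of no earlier work on the Problem. We do not solve it in general, but we solve it in several cases.

One of these cases needs a definition. Let $Y\subset\Aff^n$ be a closed subvariety. Take the homogeneous parts of highest degree of the polynomials vanishing on $Y$, keep those with coefficients in $\mathcal O$, and reduce them modulo the maximal ideal. We denote by $\overline Y\subset\overline{\FF}_q^{\,n}$ the cone of their common zeros. We denote by $\overline Y^{(k)}$ its image under the map raising coordinates to the power $q^k$.

\begin{Theorem}\label{main}
Let $V\subset\Aff^n\times\Aff^n$ be closed and irreducible of dimension $n$.
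\begin{enumerate}
\item If $X=\Aff^n$, then $V\cap\Gamma$ is Zariski dense in $V$.
\item If $X$ is a free curve, then $V\cap\Gamma$ is infinite.
\item If $V=X\times W$, where $X$ is a free affine hyperplane and $W$ is a free curve, then $V\cap\Gamma$ is infinite.
\item If $V=X\times W$ and $\overline X^{(k)}\cap\overline W=\{0\}$ for some $k\geq0$, then $V\cap\Gamma$ is not empty.
\end{enumerate}
\end{Theorem}

A free $X$ has positive dimension, so the first three parts give the following.

\begin{Corollary}
The Problem has a positive answer for $n\leq2$. It also has a positive answer for $n=3$ when $V=X\times W$ and $X$ is an affine subspace.
\end{Corollary}

Parts 1 and 2 are the counterparts of the theorems of \cite{BM} and \cite{MM}. As in \cite{BM}, the solutions in part 1 are found near distant lattice points. Part 3 imposes no Diophantine condition on the hyperplane. Its proof rests on the wild ramification of the Carlitz logarithm at the points at infinity of $W$.

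\medskip

\noindent\emph{Remark.} Passing to parts of highest degree and reducing both preserve Hilbert functions, so $\dim\overline Y=\dim Y$. Suppose that $\dim X+\dim W=n$. Then part 4 applies, with $k=0$, to $gX\times W$ for every $g\in\mathbf{GL}_n(\mathcal O)$ whose reduction lies in a suitable dense Zariski open set.

\section{Moore determinants and additive relations}

We first describe the Taylor coefficients of an additive polynomial in $e(z)$. For $\ell(Y)=\sum_j\ell_jY^{q^j}\in\Ci[Y]$, put
$$\ell^\flat(t)=\sum_j\ell_j\prod_{0\leq i<j}(t-\theta^{q^i})\in\Ci[t].$$
The map $\ell\mapsto\ell^\flat$ is injective. It is Anderson's identification \cite{An} of the Carlitz motive with $\Ci[t]$.

\begin{Lemma}\label{coefficients}
We have $\ell(e(z))=\sum_{k\geq0}\ell^\flat(\theta^{q^k})\,z^{q^k}/D_k$.
\end{Lemma}

\noindent\emph{Proof.} By linearity we may take $\ell=Y^{q^j}$. The product $\prod_{i<j}(\theta^{q^k}-\theta^{q^i})$ is zero for $k<j$, and equals $D_k/D_{k-j}^{q^j}$ for $k\geq j$.\fin

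The next lemma will keep these coefficients from being too small.

\begin{Lemma}\label{moore}
Let $c_1,\ldots,c_r\in\Ci$ be linearly independent over $\FF_q$, and let $x_1,\ldots,x_r\in\Ci$ be not all zero. Then the sequence $\sigma_k=\sum_\beta c_\beta^{1/q^k}x_\beta$ does not tend to $0$.
\end{Lemma}

\noindent\emph{Proof.} The matrix $(c_\beta^{1/q^{k+j}})_{0\leq j<r,\,1\leq\beta\leq r}$ has determinant $\pm\Delta^{1/q^{k+r-1}}$, where $\Delta\neq0$ is the Moore determinant of $c_1,\ldots,c_r$ \cite[Section 1.3]{Go}. As $k\to\infty$, the absolute values of this determinant and of all the entries tend to $1$. Cramer's rule gives
$$\max_\beta|x_\beta|\leq(1+o(1))\max_{0\leq j<r}|\sigma_{k+j}|.$$\fin

In the rest of this section, $X\subset\Aff^n$ is an irreducible curve with function field $F$. We regard $w_i=e(z_i)$ as an analytic function on the smooth locus of $X$. The following is a version in characteristic $p$ of the theorem of Kolchin and Ostrowski.

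\begin{Lemma}\label{additive}
If $w_1,\ldots,w_n$ are algebraically dependent over $F$, there is a non-zero additive polynomial $R\in\Ci[Y_1,\ldots,Y_n]$ with $R(w)\in F$.
\end{Lemma}

\noindent\emph{Proof.} Let $u\in F$ be a uniformiser at a smooth point of $X$. Expansion at that point embeds $F$ and the $w_i$ in $\Ci((u))$. By the identity theorem, it suffices to find the relation in this field. Consider the Taylor homomorphism
$$\TT:\Ci((u))\to\Ci((u))[[T]],\qquad f(u)\mapsto f(u+T).$$
The elements it fixes are those of $\Ci$. Since $F/\Ci(u)$ is finite and separable, Hensel's lemma gives $\TT(F)\subset F[[T]]$. By additivity of $e$,
$$\alpha_i:=\TT w_i-w_i=e(\TT z_i-z_i)\in TF[[T]].$$

Replace $w$ by a minimal dependent subfamily. Its ideal of relations in $F[Y]$ is generated by one non-constant polynomial $P$. We normalise $P$ so that some monomial of highest total degree has coefficient $1$. Let $P^\TT$ be obtained by applying $\TT$ to the coefficients of $P$, and write
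$$P^\TT(Y+\alpha)=\sum_{j\geq0}P_j(Y)T^j,\qquad P_j\in F[Y].$$
Each $P_j$ vanishes at $w$ and has degree at most $\deg P$, so it lies in $F\cdot P$. For $j\geq1$ the chosen monomial has coefficient $0$ in $P_j$, hence $P_j=0$. Thus $P^\TT(Y+\alpha)=P(Y)$.

It follows that $R(Y):=P(Y+w)$ is fixed by $\TT$, so $R\in\Ci[Y]$. Write $R=\sum_\gamma r_\gamma Y^\gamma$, where $r_0=0$, and write $P(Y'+Y)=\sum_\gamma P_{[\gamma]}(Y')Y^\gamma$. For $\gamma\neq0$, the polynomial $P_{[\gamma]}-r_\gamma$ vanishes at $w$ and has degree less than $\deg P$, so it is zero. Therefore
$$P(Y'+Y)=P(Y')+R(Y).$$
Taking $Y'=0$ gives $P=P(0)+R$. Hence $R$ is additive and non-zero, and $R(w)=-P(0)\in F$.\fin

\begin{Proposition}\label{independence}
If $X$ is free, then $w_1,\ldots,w_n$ are algebraically independent over $F$.
\end{Proposition}

Stronger statements of Ax--Schanuel type are announced in \cite[Section 6.2]{Ko}, so we claim no priority for this one. Here is a direct proof.

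\medskip

\noindent\emph{Proof.} Suppose not, and take $R$ as in Lemma \ref{additive}. Since $\Ci$ is perfect, we can write
$$R(Y)=\sum_{j=0}^{s-1}\Bigl(\sum_i\ell_{j,i}(Y_i)\Bigr)^{p^j}$$
with $\FF_q$-linear polynomials $\ell_{j,i}$. Write $\ell_{j,i}^\flat=\sum_\beta c_\beta b_{j,i,\beta}(t)$, with $b_{j,i,\beta}\in\FF_q[t]$ and with the $c_\beta$ linearly independent over $\FF_q$. Put
$$f_{j,\beta}=\sum_ib_{j,i,\beta}(\theta)z_i\in F.$$
As $R\neq0$ and $X$ is free, some $f_{j,\beta}$ is non-constant. For $N=sk+j$ with $0\leq j<s$, put
$$y_N=D_k^{-1/q^k}\sum_\beta c_\beta^{1/q^k}f_{j,\beta}.$$
Then Lemma \ref{coefficients} reads
\begin{equation}\label{series}
R(w)=\sum_{N\geq0}y_N^{p^N}.
\end{equation}

Choose a place of $F$ at which some $f_{j,\beta}$ has a pole, and let $1/x$ be a uniformiser there. For $|x|$ large, all our functions are convergent Laurent series in $x$. The sum (\ref{series}) converges uniformly on closed annuli, so its coefficients can be computed term by term. We write $[x^h]f$ for the coefficient of $x^h$ in $f$.

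There is an integer $m>0$ prime to $p$ such that $[x^{mp^I}]f_{j,\beta}\neq0$ for some $I\geq0$ and some $j,\beta$. Fix $m$, take $I$ as large as possible, and fix a corresponding $j$. We have $|D_k^{-1/q^k}|=q^{-k}$. By Lemma \ref{moore}, there is $\varepsilon>0$ such that
$$|[x^{mp^I}]y_N|\geq\varepsilon q^{-k}$$
for infinitely many $N=sk+j$. There is also a constant $B$ such that $|[x^{mp^i}]y_{N'}|\leq Bq^{-k}$ whenever $0\leq i\leq I$ and $N'\geq sk$. By the maximality of $I$,
$$[x^{mp^{N+I}}]R(w)=\sum_{h=0}^I\bigl([x^{mp^{I-h}}]y_{N+h}\bigr)^{p^{N+h}}.$$
For the chosen $N$, the term $h=0$ has absolute value at least $(\varepsilon q^{-k})^{p^N}$. When $k$ is large, every other term has absolute value at most $(Bq^{-k})^{p^{N+1}}$, which is smaller. So infinitely many positive powers of $x$ occur in $R(w)$. This contradicts $R(w)\in F$.\fin

\section{Linear forms in logarithms along a curve}

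Let $m\geq2$. Let $S$ be a smooth irreducible affine curve and $w:S\to\Aff^m$ a finite morphism. Consider the analytic curve
$$Y=\{(z,\sigma)\in\Aff^m\times S:\ e(z)=w(\sigma)\}.$$
Let $L(z)=\lambda_1z_1+\cdots+\lambda_mz_m$, with $\lambda_1,\ldots,\lambda_m\in\Ci$ linearly independent over $K$. Let $c\in\Ci$ and put $f=L(z)-c$. Part 3 of Theorem \ref{main} will be deduced from the next result.

\begin{Theorem}\label{logs}
The function $f$ has infinitely many zeros on $Y$.
\end{Theorem}

In Section \ref{covering} we exhaust $Y$ by affinoids. In Section \ref{boundary} we bound $f$ from below on their boundaries, and in Section \ref{conclusion} we count zeros. We use Berkovich's theory \cite{Be}, and $\HH(\xi)$ denotes the completed residue field of a point $\xi$.

\subsection{The covering $Y_\rho\to S_\rho$}\label{covering}

For $\rho\in|\Ci^\times|$, let $D(\rho)$ be the closed disc of centre $0$ and radius $\rho$. Put
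$$\Lambda_\rho=\Lambda\cap D(\rho),\qquad E(\rho)=\max_{k\geq0}(\rho q^{-k})^{q^k}.$$
By Weierstrass preparation, and since $e'=1$, the map $e:D(\rho)\to D(E(\rho))$ is a finite \'etale Galois covering with group $\Lambda_\rho$. For $\rho$ large we have
\begin{equation}\label{growth}
\#\Lambda_\rho\asymp\rho\asymp\log E(\rho),
\end{equation}
with implied constants depending only on $q$.

Let $Y_\rho\subset Y$ be defined by $\max_i|z_i|\leq\rho$, and $S_\rho\subset S$ by $\max_i|w_i|\leq E(\rho)$. These are smooth affinoid curves, and $Y_\rho\to S_\rho$ is a torsor under $\Lambda_\rho^m$.

Let $v$ run over the points at infinity of $S$, and let $1/x_v$ be a uniformiser at $v$. If a rational function $g$ has a pole of order $h$ at $v$, then $|g|=c_g|x_v|^h$ near $v$, with $c_g>0$ constant. Let $h_v\geq1$ be the largest order of a pole of the $w_i$ at $v$. For $\rho$ large, $S_\rho$ is the complement in the complete curve of disjoint open discs $|x_v|>R_v$, where
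\begin{equation}\label{radius}
h_v\log R_v=\log E(\rho)+O(1).
\end{equation}
The Shilov boundary of $S_\rho$ consists of the boundary points $\xi_v$ of these discs. The Shilov boundary of $Y_\rho$ is its inverse image.

\subsection{The size of $f$ on the boundary}\label{boundary}

Fix $v$. Let $\eta\in Y_\rho$ be a point above $\xi_v$, and let $G\subset\Lambda_\rho^m$ be its stabiliser. Then $G$ is the Galois group of $\HH(\eta)/\HH(\xi_v)$, and it acts on $z$ by translations. In the next lemma it is essential that $c_1$ does not depend on $a$.

\begin{Lemma}\label{stabiliser}
There is $c_1>0$ with the following property. If $a\in A^m$ and $\phi_a(w)$ has a pole at $v$, then $\#(a\cdot G)\geq c_1\rho$ for all $\rho\geq\rho_0(a)$ and all $\eta$ above $\xi_v$.
\end{Lemma}

\noindent\emph{Proof.} Let $h\geq1$ be the order of the pole of $g=\phi_a(w)$. For $\rho$ large, $g(\xi_v)$ is the Gauss point of $D(c_gR_v^h)$, and
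$$[\HH(\xi_v):\HH(g(\xi_v))]\leq h.$$
Define $\rho'$ by $E(\rho')=c_gR_v^h$. On $Y$ we have $e(a\cdot z)=g$. Hence $a\cdot z$ maps $\eta$ to the Gauss point of a disc $\lambda+D(\rho')$ with $\lambda\in\Lambda$. So $a\cdot z$ has degree $\#\Lambda_{\rho'}$ over $\HH(g(\xi_v))$. Its degree over $\HH(\xi_v)$ is the number of its conjugates, which is $\#(a\cdot G)$. Therefore
$$\#(a\cdot G)\geq\#\Lambda_{\rho'}/h.$$
By (\ref{radius}), $\log E(\rho')=(h/h_v)\log E(\rho)+O_a(1)$. By (\ref{growth}) we get $\#\Lambda_{\rho'}\geq c_1h\rho$ for $\rho$ large, with $c_1$ depending only on $q$ and $h_v$.\fin

\begin{Lemma}\label{lower}
There is $c_2>0$ such that, for $\rho$ large, $|f(\eta)|\geq c_2\rho$ at every Shilov point $\eta$ of $Y_\rho$.
\end{Lemma}

\noindent\emph{Proof.} There are finitely many $v$, so we may fix one. The $a\in A^m$ for which $\phi_a(w)$ is regular at $v$ form a submodule $M$ of $A^m$. Some $w_i$ has a pole at $v$, and then so does $\phi_b(w_i)$ for every $b\in A\setminus\{0\}$. So $M$ has rank less than $m$. Choose $\nu\in A^m\setminus\{0\}$ with $a\cdot\nu=0$ for all $a\in M$.

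The $\lambda_i$ are linearly independent over $K$, so $L(\nu)\neq0$. Choose a $K_\infty$-linear form $\psi:\sum_iK_\infty\lambda_i\to K_\infty$ with $\psi(L(\nu))=1$. It is bounded, because its domain has finite dimension. Put $\mu=(\psi(\lambda_i))_i\in K_\infty^m$. Then $\mu\cdot\nu=1$, and there is $C>0$ with
\begin{equation}\label{mu}
|\mu\cdot\gamma|\leq C|L(\gamma)|\qquad(\gamma\in\Lambda^m).
\end{equation}

By (\ref{growth}) we can fix $\varepsilon\in|\Ci^\times|$ such that $\varepsilon\max_i|\nu_i|<1$, and such that $\#\Lambda_{\varepsilon\rho}<c_1\rho$ for $\rho$ large. The group $(K_\infty/A)^m$ is compact. So there are $b\in A\setminus\{0\}$ and $a\in A^m$ with $|a_i-b\mu_i|\leq\varepsilon$ for all $i$. Then $|a\cdot\nu-b|<1$, so $a\cdot\nu\neq0$. Thus $a\notin M$, and Lemma \ref{stabiliser} applies to $a$. For $\rho$ large, it provides $\gamma\in G$ with $|a\cdot\gamma|>\varepsilon\rho$.

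Since $|(a-b\mu)\cdot\gamma|\leq\varepsilon\rho$, we get $|b\,\mu\cdot\gamma|>\varepsilon\rho$. On the other hand $\gamma$ fixes $\eta$, so
$$|L(\gamma)|=|f(z+\gamma)-f(z)|(\eta)\leq|f(\eta)|.$$
Together with (\ref{mu}), this gives $|f(\eta)|\geq\varepsilon\rho/(C|b|)$.\fin

\subsection{Proof of Theorem \ref{logs}}\label{conclusion}

We need a standard form of Rouch\'e's theorem.

\begin{Lemma}\label{rouche}
Let $Z$ be a smooth affinoid curve, and let $g_1,g_2$ be analytic on $Z$. Assume that $|g_2|<|g_1|$ at every Shilov point. Then $g_1$ and $g_1+g_2$ have the same finite number of zeros, counted with multiplicity.
\end{Lemma}

\noindent\emph{Proof.} Noether normalisation gives a finite flat map $Z\to D(1)$. Its fibre above the Gauss point is the Shilov boundary \cite[Section 2.4]{Be}. Let $\mathrm N$ be the associated norm. A function on $Z$ has as many zeros as its norm has on $D(1)$. The hypothesis gives $|\mathrm N(g_1+g_2)-\mathrm N(g_1)|<|\mathrm N(g_1)|$ for the Gauss norm. So these two power series have the same Weierstrass degree.\fin

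\noindent\emph{Proof of Theorem \ref{logs}.} Suppose that $f$ has only finitely many zeros on $Y$, say $d$ with multiplicity. Choose an integer $N>2d$ and a point $(z_0,\sigma_0)\in Y(\Ci)$.

The set $z_0+\Lambda^m$ is Zariski dense in $\Aff^m$. So it contains $\binom{N-1+m}{m}$ points at which polynomials of degree less than $N$ can take arbitrary values. Let $Q(z)$ be such a polynomial, equal to $-f^N$ at these points. Paired with $\sigma_0$, they are points of $Y$. For $\rho$ large, the function $f^N+Q$ therefore has at least
$$\binom{N-1+m}{m}\geq\frac{N(N+1)}{2}>Nd$$
zeros on $Y_\rho$. Here we used $m\geq2$.

On the Shilov boundary of $Y_\rho$ we have $|Q|=O(\rho^{N-1})$, while $|f^N|\geq(c_2\rho)^N$ by Lemma \ref{lower}. By Lemma \ref{rouche}, $f^N+Q$ has exactly $Nd$ zeros on $Y_\rho$ for $\rho$ large. This is a contradiction.\fin

\section{Proof of Theorem \ref{main}}

Two more standard facts are needed. For an affinoid $Z$, we denote by $\widetilde{\mathcal O}(Z)$ the ring of analytic functions of supremum norm at most $1$, modulo those of norm less than $1$.

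\begin{Lemma}\label{finite}
Let $Z$ be an affinoid of dimension $n$, and let $f_1,\ldots,f_n$ be analytic functions of norm at most $1$ on $Z$. Assume that $\widetilde{\mathcal O}(Z)$ is finite over the subalgebra generated by their reductions. Then the $f_i$ have a common zero in $Z(\Ci)$.
\end{Lemma}

\noindent\emph{Proof.} A morphism of affinoids is finite if and only if its reduction is finite \cite[Section 6.3.5]{BGR}. So $(f_1,\ldots,f_n):Z\to D(1)^n$ is finite. Its image is Zariski closed of dimension $n$, hence it is the whole polydisc.\fin

\begin{Lemma}\label{picard}
Let $U$ be a smooth irreducible affine curve. An analytic function on $U$ with finitely many zeros is a rational function.
\end{Lemma}

\noindent\emph{Proof.} Near a point at infinity with uniformiser $1/x$, the function is a Laurent series in $x$ that converges for all large $|x|$. If infinitely many positive powers of $x$ occurred, its Newton polygon would give infinitely many zeros. So the function is meromorphic on the complete curve. It is then rational, by rigid GAGA \cite[Section 4.10]{FP}.\fin

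\noindent\emph{Proof of Theorem \ref{main}.}

\smallskip

\emph{Part 1.} Let $V'\subsetneq V$ be Zariski closed. The map $V\to\Aff^n$ is dominant and generically finite. So there is a non-zero polynomial $H(z)$ that vanishes on the projection of $V'$, and such that $V$ is finite and surjective over $\{H\neq0\}$. Each $w_i$ satisfies on $V$ a monic equation over $\Ci[z,1/H]$.

Choose $a\in A^n$ at which the homogeneous part of highest degree of $H$ does not vanish. For $k$ large, put $\rho=q^{k+1}$ and
$$\Delta=\widetilde\pi\theta^{2k}a+D(\rho)^n.$$
On $\Delta$, the function $|H|$ is constant and bounded below by a positive number independent of $k$. The part $Z$ of $V$ above $\Delta$ is therefore an affinoid of dimension $n$, finite over $\Delta$ and disjoint from $V'$. The monic equations give $|w_i|\leq q^{Ck}$ on $Z$, with $C$ independent of $k$.

The centre of $\Delta$ lies in $\Lambda^n$, so $e:\Delta\to D(E(\rho))^n$ is finite. Moreover $E(\rho)\geq q^{q^k}>q^{Ck}$ for $k$ large. Choose $\kappa\in\Ci$ with $|\kappa|=E(\rho)$. The functions $(e(z_i)-w_i)/\kappa$ have the same reductions as the $e(z_i)/\kappa$, and the latter define a finite map $Z\to D(1)^n$. Lemma \ref{finite} gives a point of $\Gamma$ in $Z\subset V\setminus V'$.

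\smallskip

\emph{Part 2.} Let $F$ be the function field of $X$. The generic fibre of $V\to X$ is an irreducible hypersurface in $\Aff^n_F$, defined by a non-constant polynomial $P\in F[w]$. There is a non-empty smooth affine open set $U\subset X$ on which the coefficients of $P$ are regular, and such that the zeros of $P$ in $U\times\Aff^n$ lie in $V$.

Consider the analytic function $g=P(e(z_1),\ldots,e(z_n))$ on $U$. If $g$ were in $F$, then $P-g$ would be a non-trivial relation between the $e(z_i)$, contrary to Proposition \ref{independence}. By Lemma \ref{picard}, $g$ has infinitely many zeros. Each of them gives a point of $V\cap\Gamma$.

\smallskip

\emph{Part 3.} Let $X$ have equation $\sum_i\lambda_iz_i=c$. The $A$-module generated by the $\lambda_i$ is free, of rank $m$ say. We have $m\geq2$, because $X$ is free. The action of $\mathbf{GL}_n(A)$ preserves $\Gamma$ and the hypotheses. So we may assume that $\lambda_1,\ldots,\lambda_m$ are linearly independent over $K$, and that $\lambda_i=0$ for $i>m$.

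Since $W$ is free, the closure $W'$ of its projection to the first $m$ coordinates is a curve. Apply Theorem \ref{logs} to the normalisation $S\to W'$. The form $L$ is injective on $\Lambda^m$, so $f$ has at most one zero above each point of $S$. Hence infinitely many points of $W'$ have the form $(e(z_1),\ldots,e(z_m))$ with $\sum_{i\leq m}\lambda_iz_i=c$. All but finitely many of them lift to points $w\in W$. For $i>m$, choose $z_i$ with $e(z_i)=w_i$. Then $(z,w)\in V\cap\Gamma$.

\smallskip

\emph{Part 4.} The cone $\overline X$ is defined over a finite field, so the hypothesis holds for arbitrarily large $k$. For such a $k$, choose $\varrho\in\Ci$ with $\log_q|\varrho|=k+\frac1{q-1}+\frac12$, and put $\kappa=\varrho^{q^k}/D_k$. The term of index $k$ strictly dominates the series $e$ on the circle of radius $|\varrho|$. Hence $e(\varrho x)/\kappa$ has reduction $x^{q^k}$. Both $|\varrho|$ and $|\kappa|$ tend to infinity with $k$.

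Put $x=z/\varrho$ and $y=w/\kappa$. Let $Z\subset X\times W$ be defined by $|x_i|\leq1$ and $|y_i|\leq1$ for all $i$. For $k$ large it is a non-empty affinoid of dimension $n$. It is Zariski closed in the unit polydisc, so $\widetilde{\mathcal O}(Z)$ is finite over $\overline\FF_q[x,y]$.

Choose finitely many polynomials vanishing on $X$ whose parts of highest degree $F_i$ have coefficients in $\mathcal O$, and such that the reductions $\overline F_i$ define $\overline X$. Choose forms $G_j$ in the same way for $W$. These choices do not depend on $k$. For $k$ large, the terms of lower degree show that $|F_i(x)|<1$ and $|G_j(y)|<1$ on $Z$. Thus $\widetilde{\mathcal O}(Z)$ is finite over
$$B=\overline\FF_q[x,y]/(\overline F_i(x),\overline G_j(y))_{i,j}.$$

Grade $B$ by giving the $x_i$ degree $1$ and the $y_i$ degree $q^k$. The $n$ elements $x_i^{q^k}-y_i$ are homogeneous. By hypothesis, their only common zero on $\overline X\times\overline W$ is the origin. So $B$ is finite over the subalgebra they generate. These elements are the reductions of the functions $(e(z_i)-w_i)/\kappa$, and Lemma \ref{finite} gives a point of $V\cap\Gamma$.\fin

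\begin{thebibliography}{99}
\bibitem{An} G. W. Anderson, \emph{$t$-motives}, Duke Math. J. 53 (1986), 457--502.
\bibitem{AG} V. Aslanyan and F. Gallinaro, \emph{Exponential sums equations and the Exponential Closedness conjecture}, arXiv:2409.12860.
\bibitem{BK} M. Bays and J. Kirby, \emph{Pseudo-exponential maps, variants, and quasiminimality}, Algebra Number Theory 12 (2018).
\bibitem{Be} V. G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.
\bibitem{BNS} G. Binyamini, D. Novikov and F. M. Saettone, \emph{The Pila--Zannier strategy for Drinfeld modules and Drinfeld modular curves}, arXiv:2607.19952.
\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.
\bibitem{BM} W. D. Brownawell and D. W. Masser, \emph{Zero estimates with moving targets}, J. London Math. Soc. 95 (2017).
\bibitem{FP} J. Fresnel and M. van der Put, \emph{Rigid analytic geometry and its applications}, Birkh\"auser, 2004.
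\bibitem{Ga} F. Gallinaro, \emph{Exponential sums equations and tropical geometry}, Selecta Math. 29 (2023).
\bibitem{Go} D. Goss, \emph{Basic structures of function field arithmetic}, Springer, 1996.
\bibitem{Ko} P. Kowalski, \emph{From Ax--Schanuel to green fields in positive characteristic}, arXiv:2612.38613.
\bibitem{MM} V. Mantova and D. Masser, \emph{Polynomial-exponential equations -- some new cases of solvability}, arXiv:2303.05592.
\bibitem{Zi1} B. Zilber, \emph{Exponential sums equations and the Schanuel conjecture}, J. London Math. Soc. 65 (2002).
\bibitem{Zi2} B. Zilber, \emph{Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic 132 (2005).
\end{thebibliography}

\end{document}
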